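# A short proof of the central limit theorem for the volume of Kostlan zero sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof that the volume of the zero set of a Kostlan–Shub–Smale system is asymptotically normal as the degree grows, with finite and positive limiting variance. We smooth the volume with a Gaussian kernel. A single dominated convergence argument gives both the limiting variance and the smallness of the smoothing error. The smoothed volume is nearly Gaussian because its Hessian is small. A short supplement covers square systems.

## 1. Introduction

Fix integers $1\le r\le m$. Let $Y=(Y_1,\dots,Y_r)$ be the Kostlan–Shub–Smale system of degree $d$:
$$
Y_\ell(x)=\sum_{|j|=d}\binom{d}{j}^{1/2}\xi_{\ell,j}\,x^j,\qquad x\in S^m\subset\mathbb R^{m+1}.
$$
Here $\xi=(\xi_{\ell,j})$ is a standard Gaussian vector, so $\mathbb E\,Y_\ell(x)Y_\ell(y)=\langle x,y\rangle^d$. Let $V_d$ be the $(m-r)$-dimensional volume of $\{x\in S^m:Y(x)=0\}$, and put
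$$
X_d=d^{\,m/4-r/2}\,V_d .
$$

**Theorem.** *There is $\sigma^2=\sigma^2(m,r)\in(0,\infty)$ such that, as $d\to\infty$,*
$$
\operatorname{Var}X_d\to\sigma^2\qquad\text{and}\qquad X_d-\mathbb EX_d\ \xrightarrow{\ \mathrm{law}\ }\ N(0,\sigma^2).
$$

### Previous results

The variance asymptotics and the positivity of $\sigma^2$ are due to Letendre [11] and Letendre–Puchol [12]. The central limit theorem for $r<m$ is the main theorem of Armentano, Azaïs, Dalmao and León [4]. The case $r=m$ is due to Dalmao [6] for $m=1$ (see also [2]) and to [3] in general.

I know of two proofs that cover all $r<m$.

* The proof in [4] expands $V_d$ in Wiener chaos and applies the fourth moment theorem. It needs Kac–Rice formulas, Mehler's formula, contraction estimates and a uniform bound on the tail of the expansion. That bound uses Arcones' inequality, a special partition of the sphere and a local limit field. The total variance requires a separate argument.
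* Ancona, Gass, Letendre and Stecconi [1] obtain the theorem by the method of moments. They find the asymptotics of all cumulants for a large class of fields, which is much more than is proved here. This requires control of the $p$-point Kac–Rice densities near all diagonals, for every $p$.

Recent work on related models uses chaos expansions [7, 8] or approximation by processes with finite range of dependence [14].

### What is new

The contribution is the proof. It uses no chaos expansion, fourth moment theorem, higher cumulants, partition of the sphere or limit field. It quotes no Kac–Rice theorem and no earlier result on the variance. Apart from calculus and elementary probability, it needs only Sard's theorem and the coarea formula.

We define smooth approximations $X_{d,\varepsilon}$ of $X_d$ and prove two facts.

1. $\operatorname{Cov}(X_{d,\varepsilon},X_{d,\eta})$ has a limit when $\varepsilon$, $\eta$ and $1/d$ tend to $0$ **jointly**. This gives the limiting variance. It also shows that any sequence $\varepsilon_d\to0$, however slow, has a negligible smoothing error.
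2. For fixed $\varepsilon$, the function $\xi\mapsto X_{d,\varepsilon}$ has gradient $O(1)$ and Hessian $O(d^{-m/4})$. This makes it nearly Gaussian.

Positivity of $\sigma^2$ follows from the Cauchy–Schwarz inequality against $\int|Y|^2$.

The ingredients have known sources. Smoothing the Dirac mass goes back to Kac [9], and $L^2$ approximation by smoothed level functionals is used in [10] and, for fixed $d$, in [4]. The regression in Lemma 2 is the one behind the two-point Kac–Rice formula. Lemma 4 is a simple case of Chatterjee's second-order Poincaré inequality [5], which was applied to integrals of smooth functions of Gaussian processes in [13]. The positivity argument is a reduced form of the second-chaos lower bound in [12]. All of these steps are proved below.

**Notation.** Constants $C$ depend only on $m$ and $r$, and $d\ge4$. We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $\|\cdot\|$ for the operator norm, and $\kappa_m$ for the volume of $S^m$.

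## 2. Covariances

Let $W(x)$ be the $r\times m$ matrix of $d^{-1/2}DY(x)$ in an orthonormal basis of $T_xS^m$. Put $Z(x)=(Y(x),W(x))$. This is an $r\times(m+1)$ matrix whose rows are independent and identically distributed.

Let $y=x\cos\theta+v_1\sin\theta$, where $0\le\theta\le\pi/2$ and $(v_1,\dots,v_m)$ is an orthonormal basis of $T_xS^m$. At $y$, use the basis $(-x\sin\theta+v_1\cos\theta,v_2,\dots,v_m)$. Differentiating $\langle x,y\rangle^d$ shows that the covariance between a row of $Z(x)$ and the same row of $Z(y)$ is
$$
R=\begin{pmatrix}c&-a\\ a&b\end{pmatrix}\oplus(\cos^{d-1}\theta)\,I_{m-1},
$$
where
$$
c=\cos^d\theta,\qquad a=\sqrt d\,\cos^{d-1}\theta\,\sin\theta,\qquad b=c-(d-1)\cos^{d-2}\theta\,\sin^2\theta .
$$
At $\theta=0$ we have $R=I$, so $Z(x)$ is standard Gaussian.

Write $R_d(z)$ for this matrix at $\theta=z/\sqrt d$. For fixed $z$,
$$
R_d(z)\to R_\infty(z):=e^{-z^2/2}\left[\begin{pmatrix}1&-z\\ z&1-z^2\end{pmatrix}\oplus I_{m-1}\right]. \tag{1}
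$$
Since $\cos\theta\le e^{-\theta^2/2}$ and $\sin\theta\le\theta$ on $[0,\pi/2]$,
$$
\|R_d(z)\|\le C(1+z^2)e^{-z^2/4},\qquad c^2\le e^{-z^2}. \tag{2}
$$

Larger angles reduce to these, because $Z(-y)=(-1)^dZ(y)$ if we use opposite bases at $y$ and $-y$. Suppose that $k(x,y)$ is even in $y$ and equals $k(z)$ whenever the angle between $x$ and $y$ is $z/\sqrt d\le\pi/2$. Polar coordinates around any point $x_0$ give
$$
d^{m/2}\iint k(x,y)\,dx\,dy=d^{m/2}\kappa_m\int k(x_0,y)\,dy=\int_0^\infty k(z)\,\nu_d(z)\,dz, \tag{3}
$$
where
$$
\nu_d(z)=2\kappa_m\kappa_{m-1}\big(\sqrt d\,\sin(z/\sqrt d)\big)^{m-1}\,\mathbf 1_{\{z<\pi\sqrt d/2\}} .
$$
With $\nu(z)=2\kappa_m\kappa_{m-1}z^{m-1}$, we have $0\le\nu_d\le\nu$ and $\nu_d\to\nu$ pointwise.

## 3. Smoothing

For $u\in\mathbb R^r$, $w\in\mathbb R^{r\times m}$ and $0<\varepsilon\le1$, let $J(w)=\sqrt{\det ww^\top}$ and
$$
\varphi_\varepsilon(u)=(2\pi\varepsilon)^{-r/2}e^{-|u|^2/(2\varepsilon)},\qquad 
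J_\varepsilon(w)=e^{-\varepsilon|w|^2}\Big(\sqrt{J(w)^2+\varepsilon^2}-\varepsilon\Big).
$$
Set $J_0=J$. Then $J_\varepsilon(w)$ is jointly continuous in $\varepsilon\in[0,1]$ and $w$, and
$$
0\le J_\varepsilon(w)\le J(w)\le|w|^r .
$$
Define
$$
G_\varepsilon(u,w)=\varphi_\varepsilon(u)J_\varepsilon(w),\qquad X_{d,\varepsilon}=d^{m/4}\int_{S^m}G_\varepsilon(Z(x))\,dx .
$$
Since $J^2$ is a polynomial, $G_\varepsilon$ is a Schwartz function. It is even in $u$ and in $w$, and $G_\varepsilon(Z(x))$ does not depend on the basis of $T_xS^m$.

**Lemma 1.** *For each $d$, almost surely $X_{d,\varepsilon}\to X_d$ as $\varepsilon\to0$.*

*Proof.* For every $x$, the linear map $\xi\mapsto Y(x)$ is onto, so $(\xi,x)\mapsto Y(x)$ is a submersion. By the parametric form of Sard's theorem, $0$ is a regular value of $Y$ for almost every $\xi$.

Fix such a $\xi$, and choose $\rho>0$ so that $J(W)>0$ on the compact set $\{|Y|\le\rho\}$. On this set $J_\varepsilon(W)/J(W)\to1$ uniformly. Outside it, $G_\varepsilon(Z)\to0$ uniformly. Finally, the coarea formula gives
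$$
\int_{\{|Y|\le\rho\}}\varphi_\varepsilon(Y)J(W)\,dx=d^{-r/2}\int_{|u|\le\rho}\varphi_\varepsilon(u)\operatorname{Vol}_{m-r}\{Y=u\}\,du .
$$
This tends to $d^{-r/2}V_d$, because $u\mapsto\operatorname{Vol}_{m-r}\{Y=u\}$ is continuous at a regular value, by the implicit function theorem and compactness. ∎

## 4. The joint limit of the covariances

Let $\mathcal R$ be the set of $(m+1)\times(m+1)$ matrices $R$ with $\|R\|\le1$ whose upper left entry $c$ satisfies $|c|<1$. For $R\in\mathcal R$, let $Z=(Y,W)$ and $Z'=(Y',W')$ be random $r\times(m+1)$ matrices such that the rows of $(Z,Z')$ are independent centred Gaussian vectors with covariance $\begin{pmatrix}I&R\\R^\top&I\end{pmatrix}$. Put
$$
K(\varepsilon,\eta,R)=\operatorname{Cov}\big(G_\varepsilon(Z),G_\eta(Z')\big).
$$

**Lemma 2.** *The function $K$ extends continuously to $[0,1]^2\times\mathcal R$, and*
$$
|K(\varepsilon,\eta,R)|\le C\,\|R\|\,(1-c^2)^{-r/2}.
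$$

*Proof.* Let $\zeta,\zeta'$ be standard Gaussian vectors in $\mathbb R^r$, independent of each other and of $(Z,Z')$. Let
$$
U=(Y+\sqrt\varepsilon\,\zeta,\ Y'+\sqrt\eta\,\zeta').
$$
The rows of $U$ are independent, with covariance
$$
\Lambda=\begin{pmatrix}1+\varepsilon&c\\c&1+\eta\end{pmatrix},\qquad \Delta:=\det\Lambda\ge1-c^2 .
$$
Thus the density of $U$ at $0$ is $(2\pi)^{-r}\Delta^{-r/2}$. Its conditional density at $0$ given $(Z,Z')$ is $\varphi_\varepsilon(Y)\varphi_\eta(Y')$. Bayes' formula therefore gives
$$
\mathbb E\,G_\varepsilon(Z)G_\eta(Z')=\Phi(\varepsilon,\eta,R):=(2\pi)^{-r}\Delta^{-r/2}\;\mathbb E\,J_\varepsilon(\widetilde W)J_\eta(\widetilde W'), \tag{4}
$$
where $(\widetilde W,\widetilde W')$ has the law of $(W,W')$ given $U=0$.

By Gaussian regression, the rows of $(\widetilde W,\widetilde W')$ are independent with law $N(0,\Sigma)$, where
$$
\Sigma=M-P\Lambda^{-1}P^\top,\qquad 0\le\Sigma\le M\le 2I .
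$$
Here $M$ is the covariance of a row of $(W,W')$, and $P$ is the covariance of that row with the same row of $(Y,Y')$.

These formulas make sense on all of $[0,1]^2\times\mathcal R$, and $\Sigma$ is continuous there. Write the rows as $\Sigma^{1/2}g_\ell$ with $g_\ell$ standard Gaussian, and use $J_\varepsilon(w)\le|w|^r$. This shows that the last expectation in (4) is bounded and, by dominated convergence, continuous in $(\varepsilon,\eta,\Sigma)$.

Since $R=0$ corresponds to independence,
$$
K(\varepsilon,\eta,R)=\Phi(\varepsilon,\eta,R)-\Phi(\varepsilon,\eta,0).
$$
Hence $K$ extends continuously, and $|K|\le C(1-c^2)^{-r/2}$.

It remains to show that $|K|\le C\|R\|$ when $\|R\|$ is small. Uniformly in $\varepsilon$ and $\eta$, we then have
$$
\Delta=(1+\varepsilon)(1+\eta)+O(\|R\|^2),\qquad \Sigma=I+O(\|R\|).
$$
By the mean value theorem, the density of $(\widetilde W,\widetilde W')$ at $\omega\in\mathbb R^{2rm}$ differs from the standard Gaussian density by at most $C\|R\|e^{-|\omega|^2/4}$. Inserting these estimates in (4) gives the bound. ∎

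**Proposition 3.** *Let $r<m$. There is a finite number $\sigma^2$ such that*
$$
\operatorname{Cov}(X_{d,\varepsilon},X_{d,\eta})\to\sigma^2\qquad\text{as }(\varepsilon,\eta,1/d)\to(0,0,0). \tag{5}
$$

*Proof.* By Fubini's theorem and (3),
$$
\operatorname{Cov}(X_{d,\varepsilon},X_{d,\eta})=\int_0^\infty K(\varepsilon,\eta,R_d(z))\,\nu_d(z)\,dz. \tag{6}
$$
By Lemma 2 and (1), the integrand tends to $K(0,0,R_\infty(z))\,\nu(z)$ for every $z>0$. By Lemma 2 and (2), its absolute value is at most
$$
C(1+z^2)\,e^{-z^2/4}\,(1-e^{-z^2})^{-r/2}\,z^{m-1}.
$$
This function is $O(z^{m-1-r})$ at $0$, so it is integrable. Dominated convergence gives (5), with
$$
\sigma^2=\int_0^\infty K(0,0,R_\infty(z))\,\nu(z)\,dz. \qquad∎
$$

## 5. The smoothed volume is nearly Gaussian

**Lemma 4.** *Let $\xi$ be standard Gaussian in $\mathbb R^n$. Let $F\in C^2(\mathbb R^n)$ satisfy $|\nabla F|\le A$ and $\|\nabla^2F\|\le B$ everywhere, and put $v=\operatorname{Var}F(\xi)$. Then, for all real $t$,*
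$$
\big|\mathbb E\,e^{it(F(\xi)-\mathbb EF(\xi))}-e^{-vt^2/2}\big|\le AB\,t^2 .
$$

*Proof.* Let $\xi_s=s\xi+\sqrt{1-s^2}\,\xi'$, where $\xi'$ is an independent copy of $\xi$. For $C^1$ functions $f,g$ with bounded gradients, Gaussian integration by parts gives $\frac{d}{ds}\mathbb E f(\xi)g(\xi_s)=\mathbb E\langle\nabla f(\xi),\nabla g(\xi_s)\rangle$. This yields the classical identity
$$
\operatorname{Cov}(f(\xi),g(\xi))=\int_0^1\mathbb E\langle\nabla f(\xi),\nabla g(\xi_s)\rangle\,ds. \tag{7}
$$
In particular, $\operatorname{Var}f(\xi)\le\sup|\nabla f|^2$.

Assume $\mathbb EF=0$, and put
$$
\Gamma(\xi)=\int_0^1\big\langle\nabla F(\xi),\,\mathbb E_{\xi'}\nabla F(\xi_s)\big\rangle\,ds .
$$
By (7), $\mathbb E\Gamma=v$. Also $|\nabla\Gamma|\le2AB$, so $\mathbb E|\Gamma-v|\le2AB$.

Let $\psi(t)=\mathbb Ee^{itF}$. Identity (7) with $f=e^{itF}$ and $g=F$ gives
$$
\psi'(t)=i\,\mathbb E[Fe^{itF}]=-t\,\mathbb E[\Gamma e^{itF}].
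$$
Therefore $|(e^{vt^2/2}\psi(t))'|\le2AB|t|\,e^{vt^2/2}$. Integrate from $0$ to $t$ and divide by $e^{vt^2/2}$. ∎

**Lemma 5.** *Let $L_\varepsilon<\infty$ be a bound for $|\nabla G_\varepsilon|$ and $\|\nabla^2G_\varepsilon\|$. As a function of the coefficient vector $\xi$,*
$$
|\nabla X_{d,\varepsilon}|\le CL_\varepsilon,\qquad\|\nabla^2X_{d,\varepsilon}\|\le CL_\varepsilon\,d^{-m/4}.
$$

*Proof.* Choose the tangent bases measurably, and write $Z(x)=T_x\xi$ with $T_x$ linear. Then $T_xT_y^*$ is the covariance between $Z(x)$ and $Z(y)$. Up to orthogonal changes of basis, it consists of $r$ copies of $R$. By (2) and (3),
$$
\int\|T_xT_y^*\|\,dy\le Cd^{-m/2}\qquad\text{for every }x.
$$

Let $h$ be a unit vector, and put $H=\int|T_xh|^2dx=\langle h,\int T_x^*T_xh\,dx\rangle$. As in Schur's test,
$$
\begin{aligned}
H^2\le\Big|\int T_x^*T_xh\,dx\Big|^2&=\iint\langle T_xh,\,T_xT_y^*\,T_yh\rangle\,dx\,dy\\
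&\le\iint\|T_xT_y^*\|\,\frac{|T_xh|^2+|T_yh|^2}{2}\,dx\,dy\le Cd^{-m/2}H .
\end{aligned}
$$
Thus $H\le Cd^{-m/2}$. Differentiating under the integral sign in the direction $h$ gives
$$
|\partial_hX_{d,\varepsilon}|\le d^{m/4}L_\varepsilon\int|T_xh|\,dx\le d^{m/4}L_\varepsilon\sqrt{\kappa_mH},\qquad
|\partial_h^2X_{d,\varepsilon}|\le d^{m/4}L_\varepsilon H .
$$
Both bounds follow. ∎

## 6. Proof of the theorem for $r<m$

### Convergence

Choose $\varepsilon_d\to0$ so slowly that $L_{\varepsilon_d}^2\,d^{-m/4}\to0$, and put $F_d=X_{d,\varepsilon_d}$. By (5), $\operatorname{Var}F_d\to\sigma^2$. Lemmas 4 and 5 and Lévy's continuity theorem give
$$
F_d-\mathbb EF_d\ \xrightarrow{\ \mathrm{law}\ }\ N(0,\sigma^2).
$$

Variance is lower semicontinuous under almost sure convergence. To see this, apply Fatou's lemma to $\operatorname{Var}X=\frac12\mathbb E(X-X')^2$, where $X'$ is an independent copy of $X$. Lemma 1 and the joint limit (5) therefore give
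$$
\operatorname{Var}(X_d-F_d)\le\sup_{0<\eta\le\varepsilon_d}\operatorname{Var}(X_{d,\eta}-X_{d,\varepsilon_d})\ \longrightarrow\ \sigma^2-2\sigma^2+\sigma^2=0 .
$$
Hence $X_d\in L^2$ for large $d$, $\operatorname{Var}X_d\to\sigma^2$, and $X_d-\mathbb EX_d$ converges in law to $N(0,\sigma^2)$.

### Positivity

Let
$$
Q_d=d^{m/4}\int_{S^m}|Y(y)|^2dy,\qquad \lambda=\int_0^\infty e^{-z^2}\nu(z)\,dz>0 .
$$
Integration by parts gives $\int_0^\infty z^2e^{-z^2}\nu(z)\,dz=m\lambda/2$. Since $\operatorname{Cov}(|Y(x)|^2,|Y(y)|^2)=2rc^2$, formulas (1)–(3) give $\operatorname{Var}Q_d\to2r\lambda$.

Let $W_1$ be the first column of $W$. By Section 2, $Y(y)-cY(x)-aW_1(x)$ is centred and independent of $Z(x)$. Since $G_\varepsilon(u,w)$ is even in $u$, it follows that
$$
\operatorname{Cov}\big(G_\varepsilon(Z(x)),|Y(y)|^2\big)=\alpha_\varepsilon c^2+\beta_\varepsilon a^2,
$$
where, for a standard Gaussian $Z=(Y,W)$,
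$$
\alpha_\varepsilon=\mathbb E\big[G_\varepsilon(Z)(|Y|^2-r)\big],\qquad\beta_\varepsilon=\mathbb E\big[G_\varepsilon(Z)(|W_1|^2-r)\big].
$$

Put $\mu=(2\pi)^{-r/2}\,\mathbb EJ(W)>0$. Since $Y$ and $W$ are independent, $\alpha_\varepsilon\to-r\mu$ as $\varepsilon\to0$. The function $J$ is homogeneous of degree $r$ on $\mathbb R^{rm}$, so polar coordinates give
$$
\mathbb E[J(W)|W|^2]=(rm+r)\,\mathbb EJ(W).
$$
By symmetry among the $m$ columns, $\beta_\varepsilon\to r\mu/m$. Using (1)–(3) again,
$$
\operatorname{Cov}(F_d,Q_d)\to r\mu\int_0^\infty\Big(\frac{z^2}{m}-1\Big)e^{-z^2}\nu(z)\,dz=-\frac{r\mu\lambda}{2}.
$$
The Cauchy–Schwarz inequality now gives
$$
\sigma^2\ge\frac{(r\mu\lambda/2)^2}{2r\lambda}=\frac{r\mu^2\lambda}{8}>0 .
$$
This completes the proof for $r<m$, which is the main theorem of [4]. ∎

## 7. Supplement: square systems

The hypothesis $r<m$ was used only to dominate the integrand of (6) near $z=0$. To prove the theorem for $r=m$, it is therefore enough to establish (5) in that case.

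Let $r=m$, so that $J=|\det|$. Put $\delta=(1+\varepsilon)(1+\eta)-1$, so that $\Delta=\delta+1-c^2$. We may assume $\delta<1$. For $0<z\le1$ we have
$$
1-z^2\le c^2\le e^{-z^2},\qquad c^2z^2\le a^2\le z^2. \tag{8}
$$
The lower bounds follow from $c^2=(1-\sin^2\theta)^d$ and $a^2=d\,c^2\tan^2\theta$. Consequently $\Delta\ge\delta+z^2/2$ and $\Delta-a^2\le\delta+z^4$.

Take $R=R_d(z)$ in (4). The entries of $\widetilde W$ are then independent and centred. Their variance is $1$, except in the first column, where it is
$$
\tau=1-\frac{(1+\varepsilon)a^2}{\Delta}\le\frac{\delta+z^4}{\Delta}.
$$
Thus $\mathbb E(\det\widetilde W)^2=m!\,\tau$. The same holds for $\widetilde W'$, with $\eta$ in place of $\varepsilon$. By the Cauchy–Schwarz inequality,
$$
0\le\Phi(\varepsilon,\eta,R_d(z))\le C\,\frac{\delta+z^4}{(\delta+z^2)^{m/2+1}},\qquad 0<z\le1. \tag{9}
$$
Split the integral (6) at $z=\delta^{1/4}$.

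**The part $z>\delta^{1/4}$.** By (9), the integrand is uniformly bounded on $[\delta^{1/4},1]$. For $z\ge1$ the earlier bound applies. By dominated convergence, this part tends to the finite integral $\int_0^\infty K(0,0,R_\infty(z))\,\nu(z)\,dz$.

**The part $z\le\delta^{1/4}$.** The bounded term $\Phi(\varepsilon,\eta,0)$ contributes $o(1)$. In the other term, substitute $z=t\sqrt\delta$. By (9), the new integrand is at most $C\,t^{m-1}(1+t^2)^{-m/2-1}$, which is integrable on $(0,\infty)$.

Fix $t>0$. By (8), $\Delta/\delta\to1+t^2$ and $\tau\to1/(1+t^2)$. Also $R_d(z)\to I$, so
$$
\mathbb E|\widetilde W-\widetilde W'|^2\le\mathbb E|W-W'|^2\to0 .
$$
Hence $\Sigma$ converges, and the last expectation in (4) tends to $m!/(1+t^2)$. Finally, $\nu_d(z)/\nu(z)\to1$. By dominated convergence, this part tends to
$$
\frac{m!}{(2\pi)^m}\int_0^\infty\frac{\nu(t)\,dt}{(1+t^2)^{m/2+1}}=\frac{2\kappa_m\kappa_{m-1}(m-1)!}{(2\pi)^m}=4 .
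$$

So (5) holds with $\sigma^2=4+\int_0^\infty K(0,0,R_\infty(z))\,\nu(z)\,dz$, and Section 6 applies unchanged. ∎
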